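\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.75]{geometry}
\def\tX{{\tilde X}}
\def\hX{{\hat X}}
\def\IC{{\mathbb C}} \def\IP{{\mathbb P}} \def\IZ{{\mathbb Z}}
\def\IQ{{\mathbb Q}} \def\IF{{\mathbb F}} \def\co{{\mathcal O}}
\def\Aut{{\rm Aut}} \def\Pic{{\rm Pic}} \def\Dic{{\rm Dic}}
\def\fA{{\mathfrak A}} \def\fS{{\mathfrak S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The free quotients of Schoen's Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all free actions of finite groups on smooth fiber products of two rational elliptic surfaces. The quotients form exactly 46 deformation classes of Calabi-Yau threefolds, with 17 fundamental groups. This extends and corrects the classification of Bouchard and Donagi. We then allow arbitrary projective crepant resolutions of singular fiber products, and show that exactly two more groups appear: $\IZ_6\times\IZ_2$ and the alternating group $\fA_4$. Their quotients are rigid and have Picard number two.
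\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the finite groups that act freely on the Calabi-Yau threefolds obtained from a fiber product $\tX=B\times_{\IP^1}B'$ of rational elliptic surfaces. Bouchard and Donagi \cite[theorem 7.1]{BD} treated the case where $\tX$ is smooth, the group is abelian, and it acts on each factor separately. We remove all three hypotheses.

For smooth $\tX$ we find the deformation classes of the quotients. There are exactly 46, with 17 non-trivial fundamental groups (theorem \ref{t:smooth}). For projective crepant resolutions of arbitrary fiber products we find the groups. There are exactly 19 (theorem \ref{t:singular}).

\subsection{Motivation and earlier work}

Heterotic compactifications with Wilson lines require Calabi-Yau threefolds with non-trivial fundamental group, and Schoen's fiber products \cite{Sch} are a convenient source. The classification in \cite{BD} produces eight groups:
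\begin{equation}\label{e:eight}
\IZ_2,\quad \IZ_3,\quad \IZ_2^2,\quad \IZ_4,\quad \IZ_5,\quad \IZ_6,\quad \IZ_4\times\IZ_2,\quad \IZ_3^2 .
\end{equation}
Karayayla \cite{K1} showed that a free action preserving both factors induces a cyclic group on $\IP^1$, and concluded that such actions give no other groups. Donagi and Wendland \cite[section 3.3]{DW} used the order of this cyclic group to distinguish quotients.

Further groups, of orders 8, 12 and 16, are known to act freely on complete intersections with Hodge numbers $(19,19)$ \cite{CD,BCD,Br,CCM}. In the smooth case, therefore, what is new here is the completeness of the list and the determination of the deformation classes. The latter changes table 11 of \cite{BD} even for actions preserving both factors: one of its rows is empty, and two others contain two classes each.

The singular case is raised in \cite[section 8]{BD}. Karayayla \cite{K2} studied actions preserving both factors when the singularities lie on fibers $I_r\times I_s$ with $r,s>1$, and again obtained the groups \eqref{e:eight}. We put no condition on the action or on the singular fibers, so the projective resolutions of \cite{KK,BC} are included.

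\subsection{Geometric setup}

We work over $\IC$. A Calabi-Yau threefold is smooth and projective, with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Rational elliptic surfaces $\beta:B\to\IP^1$ are relatively minimal and have a section $\sigma$. We write $E,E'$ for the generic fibers of $B,B'$, and
$$\pi:\tX\to B,\qquad \pi':\tX\to B',\qquad \varphi:\tX\to\IP^1$$
for the natural maps. The dualizing sheaf of $\tX$ is trivial, and $\tX$ is smooth exactly when the singular fibers of $B$ and $B'$ lie over disjoint sets. In that case \cite{Sch,BD}
\begin{equation}\label{e:pic}
h^{1,1}(\tX)=h^{2,1}(\tX)=19,\qquad \Pic(\tX)=(\Pic B\oplus\Pic B')/\IZ(f-f'),
\end{equation}
where $f,f'$ are the fiber classes.

A \emph{resolved fiber product} is a projective crepant resolution $\hX$ of a normal fiber product. We allow $\hX=\tX$. It is a Calabi-Yau threefold, since $\tX$ then has rational singularities. It is also simply connected. Indeed $\varphi$ has a section, so $\pi_1(\hX)$ is generated by loops in the two factors of a general fiber, and these contract in $B\times_{\IP^1}\sigma'$ and $\sigma\times_{\IP^1}B'$.

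\subsection{Outline}

Section \ref{s:prel} collects standard facts. Section \ref{s:surf} introduces the main tool, a twisting operation which changes the action of a group on the base of a rational elliptic surface. It reduces every relevant action to translations by torsion sections, and so explains why \eqref{e:eight} is the list of Mordell-Weil torsion groups. Section \ref{s:list} treats actions that preserve or exchange the two factors, and section \ref{s:other} treats all other actions. The main theorems and some examples are in section \ref{s:main}.

\section{Preliminaries}\label{s:prel}

\subsection{Rational elliptic surfaces}\label{s:res}

Since $K_B=-f$, automorphisms of $B$ preserve $\beta$, and the $(-1)$-curves are the sections. A birational map between rational elliptic surfaces that respects the fibrations is an isomorphism.

The Hodge bundle $\lambda=\beta_*\omega_{B/\IP^1}$ has degree one. Its fiber $\lambda_t$ is $H^0(\omega_{f_t})$, where $f_t=\beta^{-1}(t)$. An automorphism over $\IP^1$ acts trivially on $\lambda$ if and only if it is a translation. In a Weierstrass model
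$$y^2=x^3+a_4(u,v)x+a_6(u,v),$$
the group $\Aut_\sigma(B)$ of automorphisms preserving $\sigma$ is the stabilizer of $(a_4,a_6)$ in $GL_2(\IC)$. If $t\in\IP^1$ is an eigenline of such an automorphism, the eigenvalue gives its action on $\lambda_t$.

The non-trivial finite groups that embed in the Mordell-Weil group $MW(B)$ of some $B$ are the groups \eqref{e:eight}, and distinct torsion sections are disjoint \cite[table 6, proposition 2.1]{BD}. Let $A$ be one of these groups. If $A=\IZ_3^2$, fix one of the two possible Weil pairings. The surfaces with an embedding $A\to MW(B)$ have a normal form whose coefficients are two binary forms, of the following degrees $k,l$; see \cite{AM} for the equations.
\begin{equation}\label{e:weights}
\begin{array}{c|ccccc}
A&\IZ_2&\IZ_3&\IZ_2^2&\IZ_4&\IZ_5,\ \IZ_6,\ \IZ_4\times\IZ_2,\ \IZ_3^2\\ \hline
(k,l)&(2,4)&(1,3)&(2,2)&(1,2)&(1,1)\\
\rho_A:=k+l&6&4&4&3&2
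\end{array}
\end{equation}
(These are the weights of the two free generators of the ring of modular forms for the level structure.) Thus the surfaces are parametrized by a non-empty Zariski open set $P_A\subset\IC^{\rho_A+2}$.

\subsection{Fixed points}

We use three general results.
\begin{itemize}
\item[(F1)] If a finite group acts freely on a projective scheme, each $g\ne1$ has alternating trace zero on $H^*(\co)$. On a smooth variety it is enough that $g$ has no fixed point (holomorphic Lefschetz formula). In particular, finite order automorphisms of smooth rational surfaces have fixed points, and free actions on Calabi-Yau threefolds preserve the volume form.
\item[(F2)] Let $V\dashrightarrow V'$ be a rational map to a projective variety, equivariant for a finite cyclic group. If the group fixes a smooth point of $V$, it fixes a point of $V'$ \cite[proposition A.2]{KS}.
\item[(F3)] If $(V,\Delta)$ is klt, a resolution of $V$ induces an isomorphism of fundamental groups \cite{Tak}.
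\end{itemize}

\subsection{Smooth fiber products}

Call an isomorphism of fiber products \emph{standard} if it has the form $(x,x')\mapsto(\tau x,\tau'x')$ or $(x,x')\mapsto(\tau x',\tau'x)$, for isomorphisms of surfaces $\tau,\tau'$. The next two lemmas are essentially known; compare \cite{BD,DW}.

\begin{lemma}\label{l:rigid}
Every isomorphism between smooth fiber products is standard.
\end{lemma}

\begin{proof}
By adjunction in $B\times B'$, the class $c_2(\tX)$ is 12 times the sum of a fiber of $\pi$ and a fiber of $\pi'$. A general fiber $F$ of any abelian fibration on $\tX$ is nef and has $c_2\cdot F=0$. So that fibration contracts the fibers of $\pi$ and $\pi'$, and it equals $\varphi$. The curves $E,E'$ have bad reduction at different points, so they are not isogenous. Hence they are the only elliptic subgroups of $E\times E'$. An isomorphism therefore induces birational maps between the factors, and these are biregular.
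\end{proof}

\begin{lemma}\label{l:stable}
Let $G$ act freely on a smooth $\tX$. There is a deformation of $(B,B')$, together with the action of $G$ on the fiber product, whose quotients include all small deformations of $\tX/G$.
\end{lemma}

\begin{proof}
Vary the 24 coefficients of the two Weierstrass models, and resolve simultaneously after a finite base change \cite{Art}. This gives a map from an irreducible 24-dimensional germ to the smooth 19-dimensional Kuranishi space of $\tX$. By lemma \ref{l:rigid}, points with the same image are related by $GL_2(\IC)\times\IC^*$, where $\IC^*$ rescales the second model, and possibly by an exchange of factors. So the fibers have dimension at most 5, and the map is open. The Kuranishi space of $\tX/G$ is the fixed locus of $G$. Restrict the family to its preimage and apply lemma \ref{l:rigid} to each member.
\end{proof}

\section{Automorphisms of rational elliptic surfaces}\label{s:surf}

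\subsection{Suitable actions}

The following notion replaces the suitable pairs of \cite{BD}.

\begin{definition}\label{d:surf}
Let $A\neq1$ be a finite group and $\chi:A\to\IC^*$ a character. An \emph{$(A,\chi)$-surface} is a rational elliptic surface $B$ with a faithful action of $A$ and an invariant fiber $D$ of type $I_r$, $r\ge0$, such that:
\begin{enumerate}
\item $A$ acts trivially on $H^0(\omega_D)$;
\item $A$ acts through $\chi$ on the tangent line to $\IP^1$ at $\beta(D)$;
\item every element with a fixed point on $D$ lies in $\ker\chi$.
\end{enumerate}
\end{definition}

By (1) and (2), $\ker\chi$ consists of translations by torsion sections. With (3), this shows that $A$ acts freely on the smooth locus of $D$.

\begin{lemma}\label{l:orbit}
On an $(A,\chi)$-surface, each $g\ne1$ has isolated fixed points, at which $\det dg=1$. Moreover, some $A$-orbit consists of $|A|$ pairwise disjoint sections.
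\end{lemma}

\begin{proof}
Let $D_1$ be $D$ if $\chi(g)\ne1$, and any smooth fiber otherwise. Then $g$ has no fixed point on $D_1$. It preserves the nowhere vanishing 2-form on $B\setminus D_1$ with a simple pole along $D_1$, because it preserves the residue. This proves the first claim.

Suppose that no orbit of $(-1)$-curves is disjoint. Since $K_B^2=0$, the classification of minimal rational $A$-surfaces \cite[theorem 3.8]{DI} gives an equivariant conic bundle. It has eight singular fibers, and the components of such a fiber are exchanged by some $g$. At the node, $dg$ is antidiagonal with determinant one, so $d(g^2)=-1$. The conic bundle is given there by $xy$, so $g^2$ acts on its base with derivative one, hence trivially. Thus $g^2\ne1$ has a fixed point on every smooth conic, a contradiction. Finally, a section meets $D$ in one smooth point, so its stabilizer is trivial.
\end{proof}

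\subsection{Twisting}

The next construction is an equivariant version of a classical one: moving a base point of a cubic pencil by a torsion point, to obtain a Halphen pencil.

Let $(B,D)$ be an $(A,\chi)$-surface and $\Sigma$ an orbit as in lemma \ref{l:orbit}. Let $\psi$ be a character that is trivial on the stabilizers of all points of $D$. The quotient $D/A$ is a smooth genus one curve or a cycle of rational curves. The bundle $D\times\IC$, with $A$ acting on $\IC$ by $\psi$, descends to a torsion line bundle $L_\psi$ on $D/A$. The set $\Sigma\cap D$ lies over a smooth point $q$, and there is a unique smooth point $q'$ with $\co(q-q')\cong L_\psi$. Contract $\Sigma$, and blow up the points of $D$ over $q'$. Call the resulting surface $B^\psi$.

\begin{lemma}\label{l:twist}
$(B^\psi,D)$ is an $(A,\chi\psi)$-surface. Twisting it by $\psi^{-1}$ along the new exceptional orbit gives back $(B,D)$. The construction works in families.
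\end{lemma}

\begin{proof}
The curve $D$ remains anticanonical, and its normal bundle is multiplied by the pullback of $\co(q-q')$. So the new normal bundle is $D\times\IC$ with the action $\chi\psi$. As $H^1(\co_{B^\psi})=0$, the system $|D|$ is a base point free pencil. This is a relatively minimal elliptic fibration, and the exceptional curves are sections. Condition (2) follows from the description of the normal bundle. Conditions (1) and (3) hold because the $A$-curve $D$ has not changed. The remaining claims follow from the uniqueness of $q'$, which varies holomorphically with $(D,q)$.
\end{proof}

\begin{proposition}\label{p:exist}
An $(A,\chi)$-surface exists if and only if $A$ is one of the groups \eqref{e:eight}. Every such surface has small deformations with $D$ smooth, and $H^2(B,\IQ)^A$ has dimension $\rho_A$.
\end{proposition}

\begin{proof}
Twisting by $\chi^{-1}$ gives a surface on which $A$ acts by translations. Conversely, such a surface can be twisted by any $\chi$ along a smooth fiber. To smooth $D$, twist by $\chi^{-1}$, move $D$ to a nearby fiber, and twist back.

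If $g$ has order $n>1$, its eigenvalues at a fixed point $p$ are primitive $n$-th roots of unity $\zeta_p^{\pm1}$. The holomorphic Lefschetz formula reads $\sum_p(2-\zeta_p-\zeta_p^{-1})^{-1}=1$. For $n=2,3,4,5,6$ this gives $4,3,2,2,1$ fixed points, so $g$ has trace $2,1,0,0,-1$ on $H^2(B,\IQ)$. Averaging over $A$ gives the last row of \eqref{e:weights}.
\end{proof}

For $A=\IZ_3^2$ there is one more invariant. The commutators of lifts of $A$ to an invariant line bundle $L$ define a pairing $w^L:\Lambda^2A\to\mu_3$. It is multiplicative in $L$, constant in families, and trivial exactly when $L$ can be linearized. Make $D$ smooth and restrict to it. We find that $3$ divides $L\cdot f$, and that
\begin{equation}\label{e:weil}
w^L=w^{(L\cdot f)/3},
\end{equation}
where $w$ is the Weil pairing on $A=D[3]$. Contracting $\Sigma$ gives $\IP^2$, so there is an invariant $L$ with $L\cdot f=3$. Hence $w$ is an invariant of the $A$-surface $B$, unchanged by twisting. We call it the \emph{pairing} of $B$. Both non-trivial values occur for every $\chi$.

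\subsection{Deformations}

\begin{proposition}\label{p:conn}
Any two $(A,\chi)$-surfaces with $D$ smooth, and with the same pairing if $A=\IZ_3^2$, are deformation equivalent through such surfaces.
\end{proposition}

\begin{proof}
By lemma \ref{l:twist} we may take $\chi=1$, provided we carry $\Sigma$ along. This causes no difficulty: sections deform with the surface, and any two orbits of sections differ by a translation commuting with $A$. The fiber $D$ can be moved freely. So it suffices to connect the $A$-surfaces parametrized by $P_A$.

Over a dense Zariski open subset of $P_A$, the minimal resolutions of the Weierstrass models form a smooth family with an action of $A$. Let $P_A^\circ$ be the union of the $GL_2(\IC)$-translates of this subset. We must show that every $B\in P_A$ deforms equivariantly to a member of $P_A^\circ$.

Choose $B'\in P_A$ so that $\tX$ is smooth. Then $A$ acts freely on $\tX$. The quotient has Euler number zero, so $h^{2,1}=h^{1,1}=2\rho_A-1$ by \eqref{e:pic} and proposition \ref{p:exist}. The group $GL_2(\IC)\times\IC^*$ acts with finite stabilizers on the pairs in $P_A\times P_A$ with smooth fiber product, because such a product has at least four singular fibers. The pairs whose first member is outside $P_A^\circ$ therefore depend on at most
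$$2(\rho_A+2)-1-5=2\rho_A-2$$
moduli. They cannot fill the Kuranishi space of $\tX/A$, and lemma \ref{l:stable} gives the required deformation.
\end{proof}

\section{The list}\label{s:list}

In this section $\tX$ may be singular. Let $G\ne1$ be a finite group acting freely on $\tX$ by standard automorphisms. Let $A\subset G$ be the subgroup preserving each factor, and let $T\subset A$ be the subgroup acting trivially on $\IP^1$.

\begin{definition}
A triple of groups $G\supset A\supset T$ is \emph{admissible} if $A$ is one of the groups \eqref{e:eight}, $A/T$ is cyclic, $[G:A]\le2$, and $s^2\in T\setminus\{1\}$ for all $s\in G\setminus A$. We put $m=[A:T]$.
\end{definition}

\begin{proposition}\label{p:standard}
The triple $(G,A,T)$ is admissible. There are a character $\chi$ with kernel $T$ and a coordinate on $\IP^1$ such that $(B,f_\infty)$ is an $(A,\chi)$-surface and $(B',f'_0)$ is an $(A,\chi^{-1})$-surface. If $m>1$, the elements of $G\setminus A$ exchange $0$ and $\infty$.
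\end{proposition}

\begin{proof}
Let $s(x,x')=(\tau x',\tau'x)$. If $s^2=1$, then $s$ fixes $(x,\tau'x)$ for any $x$ over a fixed point of $s$ in $\IP^1$. Hence $s^2\ne1$ for $s\notin A$, and in particular $A\neq1$.

For $g\in A\setminus\{1\}$ let $\Phi(g),\Phi'(g)\subset\IP^1$ be the images of its fixed loci on $B,B'$. These sets are closed, disjoint, and non-empty by (F1). So they are finite. It follows that $A$ acts faithfully on each surface, and that $T$ acts by translations. If $T=A$, any coordinate with $f_\infty,f_0'$ smooth will do.

Otherwise let $g\in A\setminus T$. Then $\Phi(g)=\{a\}$ and $\Phi'(g)=\{b\}$, where $a,b$ are its fixed points on $\IP^1$. An additive fiber has a unique singular point or is supported on a tree of rational curves, so all its automorphisms have fixed points. The same holds for a reflection of a cycle. Hence $g$ translates a smooth $f_b$ or rotates a cycle $f_b$, and it acts trivially on $\lambda_b$. Since $\deg\lambda=1$, it acts non-trivially on $\lambda_a$. Its determinant on $H^0(\lambda)=\lambda_a\oplus\lambda_b$ is therefore not 1.

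This determinant embeds $A/T$ in $\IC^*$, so $A/T$ is cyclic. Place its fixed points at $0,\infty$, so that a generator acts trivially on $\lambda_\infty$. Then $a=0$ and $b=\infty$ for every $g\in A\setminus T$. The same reasoning applies to $f_0'$, so both surfaces satisfy definition \ref{d:surf}, and proposition \ref{p:exist} applies. Finally, $s\notin A$ carries $\Phi(g)$ to $\Phi'(sgs^{-1})$. So it exchanges $0$ and $\infty$, and $s^2\in T$.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|cc|ccc|}
\hline
$G$&$A$&$m$&$h$&Classes\\
\hline\hline
$\IZ_3^2$&$G$&$3,1$&3&4\\
$\IZ_4\times\IZ_2$&$G$&$4,2,2,1$&3&4\\
$\IZ_6$&$G$&$6,3,2,1$&3&4\\
$\IZ_5$&$G$&$5,1$&3&2\\
$\IZ_4$&$G$&$4,2,1$&5&3\\
$\IZ_2^2$&$G$&$2,1$&7&2\\
$\IZ_3$&$G$&$3,1$&7&2\\
$\IZ_2$&$G$&$2,1$&11&2\\
\hline
$\IZ_4\rtimes\IZ_4$&$\IZ_4\times\IZ_2$&$4,2,1;\ 2,1$&2&5\\
$Q_8\times\IZ_2$&$\IZ_4\times\IZ_2$&$2,2,1$&2&3\\
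$\IZ_4^2$&$\IZ_4\times\IZ_2$&$2,1$&2&2\\
$\IZ_8\times\IZ_2$&$\IZ_4\times\IZ_2$&$2,1$&2&2\\
$M_{16}$&$\IZ_4\times\IZ_2$&$2,1$&2&2\\
$\Dic_3$&$\IZ_6$&$3,1$&2&2\\
$\IZ_{12}$&$\IZ_6$&$1$&2&1\\
$Q_8$&$\IZ_4$&$2,1$&3&2\\
$\IZ_8$&$\IZ_4$&$1$&3&1\\
$\IZ_4\times\IZ_2$&$\IZ_2^2$&$2,1$&4&2\\
$\IZ_4$&$\IZ_2$&$1$&6&1\\
\hline
\end{tabular}
\vspace{0.5em}
\caption{Free quotients of smooth fiber products. Each entry in the column $m$ stands for one admissible triple. Here $\Dic_3=\IZ_3\rtimes\IZ_4$ and $M_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$.}\label{t:list}
\end{center}
\end{table}

\begin{lemma}\label{l:count}
Up to isomorphism there are 44 admissible triples, those of table \ref{t:list}. Two characters of $A$ with kernel $T$ differ by an automorphism of the triple.
\end{lemma}

\begin{proof}
If $G=A$, the triple is determined by $A$ and $m$, with one exception: for $A=\IZ_4\times\IZ_2$ and $m=2$, the group $T$ is $\IZ_4$ or $\IZ_2^2$. This gives 21 triples. Characters with the same kernel differ by a power automorphism.

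If $G\ne A$, then $A$ contains all involutions of $G$, so $|A|$ is even. We can take for $T$ any subgroup with cyclic quotient that contains $N=\langle s^2:s\notin A\rangle$.
\begin{itemize}
\item If $A$ is cyclic, $G$ has a single involution. So $G$ is $\IZ_4$, $\IZ_8$ or $\IZ_{12}$, with $N=A$, or it is $Q_8$ or $\Dic_3$, with $N=\IZ_2$. This gives 7 triples.
\item If $A=\IZ_2^2$, then $G=\IZ_4\times\IZ_2$ and $N=\IZ_2$. This gives 2 triples.
\item If $A=\IZ_4\times\IZ_2$, then $G$ is one of the five groups of order 16 with three involutions. For $\IZ_4^2$, $\IZ_8\times\IZ_2$ and $M_{16}$, the subgroup $A$ is unique up to automorphism and $A/N=\IZ_2$, giving 6 triples. For $Q_8\times\IZ_2$ it is again unique, with $A/N=\IZ_2^2$, and $T$ is $A$, $\IZ_4$ or $\IZ_2^2$, giving 3 triples. For $\langle a,b\mid a^4=b^4=1,\ bab^{-1}=a^{-1}\rangle$, either $A=\langle a,b^2\rangle$ and $A/N=\IZ_4$, or $A$ is equivalent to $\langle a^2,b\rangle$ and $A/N=\IZ_2$, giving 5 triples.
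\end{itemize}
The total for $G\ne A$ is 23. The identity $(sg)^2=s^2(s^{-1}gs)g$ shows that conjugation by $s$ inverts $A/T$. As $m\le4$ in these cases, this proves the last claim.
\end{proof}

\section{Non-standard actions}\label{s:other}

Now let a finite group $G\ne1$ act freely on a resolved fiber product $\hX$. We keep the names $\pi,\pi',\varphi$ for the maps from $\hX$, and put $\omega=e^{2\pi i/3}$. Lemma \ref{l:rigid} no longer applies.

Suppose first that $G$ preserves $\varphi$. By a \emph{projection} we mean one of the maps $\pi\circ g$ or $\pi'\circ g$, with $g\in G$. Each is a morphism over $\IP^1$ to a rational elliptic surface. On the generic fiber it is the quotient by an elliptic subgroup of $E\times E'$. We identify projections with the same subgroup.

\begin{lemma}\label{l:descend}
If $G$ preserves $\varphi$ and $\{\pi,\pi'\}$, it acts freely on $\tX$ by standard automorphisms.
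\end{lemma}

\begin{proof}
The induced maps between the surfaces are biregular, so $G$ acts on $\tX$ by standard automorphisms. Since $\tX$ is canonical, $\tX/G$ is klt for a suitable boundary. By (F3), the \'etale cover $\hX\to\hX/G$ is pulled back from an \'etale cover of $\tX/G$. By normality that cover is $\tX$.
\end{proof}

If there is a third projection, $E$ and $E'$ are isogenous. We record what an isogeny implies. The singular fibers of $B$ and $B'$ lie over the same points, and their monodromies are conjugate in $GL_2^+(\IQ)$. None is non-reduced, since a product of non-reduced fibers would make $\tX$ non-normal. So the paired fibers are both multiplicative, or both of the same type $II$, $III$ or $IV$. If $j$ is constant, the equations are $y^2=x^3+a_6$ or $y^2=x^3+a_4x$, and are determined by the singular fibers. In that case $E\cong E'$, with endomorphism ring $\IZ[\omega]$ or $\IZ[i]$.

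\subsection{Isogenous factors with constant $j$}

\begin{lemma}\label{l:const}
If $G$ preserves $\varphi$, and $E,E'$ are isogenous with constant $j$, then $G$ is one of the groups \eqref{e:eight}.
\end{lemma}

\begin{proof}
Let $\mu_d$ be the monodromy group of $\varphi$, and $R\to\IP^1$ the corresponding Galois cover. Then $\hX$ is birational to $(R\times J)/\mu_d$, where $\mu_d$ acts by scalars on the abelian surface $J$. The lifts of the elements of $G$ are automorphisms of $R\times J$. By (F2), the lifts of $g\ne1$ have no fixed points.

Suppose $g\ne1$ preserves a singular fiber, and choose $r\in R$ above it. The stabilizer of $r$ in $\mu_d$ has order at least 3. So at least three lifts of $g$ fix $r$, and their linear parts on $J$ are distinct scalar multiples of one matrix. One of them does not have the eigenvalue 1, and so has a fixed point, which is impossible. Thus $G$ permutes the singular fibers freely, and $|G|\le6$.

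It remains to exclude $G=\fS_3$. Here there are six fibers of type $II$, and $\Lambda=H_1(J,\IZ)\cong\IZ[\omega]^2$. Reducing linear parts modulo 2 gives a homomorphism $G\to PGL_2(\IF_4)$. Each $g\neq1$ acts non-trivially on $\IP^1$, and has a lift of the same order fixing an unramified point $r\in R$. This lift acts freely on $\{r\}\times J$. Its linear part $M$ is not 1, because the volume form is preserved.

For $g$ of order 3, the eigenvalues of $M$ are therefore $1$ and $\omega^{\pm1}$. So the homomorphism is non-trivial, and some involution has $M\not\equiv1\pmod 2$. For this involution $\Lambda/2\Lambda$ is a free $\IF_2[\IZ_2]$-module. Hence $H^1(\IZ_2,J)=H^2(\IZ_2,\Lambda)=0$, which means that its lift has a fixed point on $J$. This is a contradiction.
\end{proof}

\subsection{Isogenous factors with non-constant $j$}

\begin{lemma}\label{l:three}
Suppose that $G$ preserves $\varphi$, that there is a third projection, and that $j$ is not constant. Then $B\cong B'$ over $\IP^1$, and there are exactly three projections. They identify the generic fiber with
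$$\{(x_1,x_2,x_3)\in E^3: x_1+x_2+x_3=0\}.$$
\end{lemma}

\begin{proof}
Let $\pi'':\hX\to B''$ be a third projection. For a suitable zero section of $B''$ it is given by $\phi x+\phi'x'$, with isogenies $\phi,\phi'$.

There is a multiplicative fiber, say at $t=0$. Near it, write the three elliptic curves as quotients of $\IC^*$, with coordinates $z,z',z''$. Then $\pi''$ is $z''=z^nz'^{n'}$ for non-zero integers $n,n'$. An arc $z=t^\nu$, with $\nu\in\IQ$, tends to a smooth point of the fiber of $B$ if $\nu\in\IZ$, and to a node otherwise. The same holds on $B''$.

The double point $z\cdot(t/z)=z'\cdot(t/z')$ of $\tX$ is the toric singularity given by the square $0\le\nu,\nu'\le1$. The crepant resolution cuts this square along a diagonal. All arcs with $(\nu,\nu')$ in the interior of one triangle have the same limit in $\hX$, hence in $B''$. So $n\nu+n'\nu'$ takes no integer value there, and its values at the three vertices differ by at most one. It follows that $|n|=|n'|=1$, and that the diagonal and the ratio $n/n'$ determine each other. This ratio determines the kernel of $\pi''$, so the third projection is unique.

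Since $n=\pm1$, a fiber $I_r$ of $B''$ corresponds to a fiber $I_{r\deg\phi}$ of $B$. This holds at every multiplicative fiber. The two surfaces have the same additive fibers and the same Euler number, so $\deg\phi=1$. Likewise $\deg\phi'=1$.
\end{proof}

\begin{lemma}\label{l:triality}
In the situation of lemma \ref{l:three}, $G$ appears in table \ref{t:list} or is $\IZ_6\times\IZ_2$ or $\fA_4$. In the last two cases $B$ is the surface
\begin{equation}\label{e:special}
y^2=x^3-3u^2v^2x+u^6+v^6=\prod_{j=0}^2(x+\omega^ju^2+\omega^{-j}v^2),
\end{equation}
and $\hX$ is uniquely determined.
\end{lemma}

\begin{proof}
Any two of the projections present $\hX$ as a resolved fiber product. By lemma \ref{l:descend} and proposition \ref{p:standard}, no involution exchanges two of them, and we may assume that $G$ permutes all three transitively.

The linear part of $g\in G$ preserves the relation $x_1+x_2+x_3=0$. So it permutes the $x_i$ by some $M\in\fS_3$, and applies the same $\alpha\in\Aut_\sigma(B)$ to each. Let $W$ be the two-dimensional irreducible representation of $\fS_3$. The sheaves
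$$R^i\varphi_*\co_{\hX}=R^i\varphi_*\co_{\tX}=\Lambda^i(\lambda^{-1}\otimes W)$$
are locally free, so they commute with base change. If $g\ne1$ fixes $t\in\IP^1$, then (F1), applied to the fiber over $t$, says that $g$ has the eigenvalue 1 on $\lambda_t^{-1}\otimes W$. Hence every eigenvalue of $\alpha$ is an eigenvalue of $M$.

In particular, the kernel $T$ of $G\to\fS_3$ consists of translations. By proposition \ref{p:standard} it embeds in $MW(B)$. If $T=1$ then $G=\IZ_3$, so assume $T\ne1$.

If $M$ has order 3, then $\alpha$ is not the scalar $\omega^{\pm1}$, since $a_4\ne0$. So we may take $\alpha(u,v)=(\omega u,\omega^2v)$, and then
$$a_4=au^2v^2,\qquad a_6=b_0u^6+cu^3v^3+b_1v^6,\qquad a\ne0 .$$
All fibers are reduced, so $b_0b_1\ne0$, and we normalize $b_0=b_1=1$. With $\kappa^2=-4a^3/27$, the discriminant is
$$27\,\big(u^6+(c+\kappa)u^3v^3+v^6\big)\big(u^6+(c-\kappa)u^3v^3+v^6\big).$$
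The two factors are prime to each other and to $a_4$. Each contributes $6I_1$ or $3I_2$. By the height formula \cite[proposition 2.1]{BD}, a non-zero torsion section requires at least four fibers $I_2$. Hence both factors are squares, so $c=0$ and $a^3=-27$. After rescaling we obtain \eqref{e:special}. This surface has six fibers $I_2$, over $u^6=v^6$, and its torsion group is $\IZ_2^2$. The resolution of each double point of $\tX$ is determined by the proof of lemma \ref{l:three}.

If $G/T=\IZ_3$, then $G$ is $\IZ_6$, $\IZ_6\times\IZ_2$ or $\fA_4$. If $G/T=\fS_3$, a transposition acts by $(u,v)\mapsto(\zeta v,u/\zeta)$ with $\zeta^6=1$. It preserves the singular fiber at $u/v=\zeta$. So a subgroup of order $2|T|$ permutes the four components of this fiber, freely by (F1). Therefore $|T|=2$. No involution lies over a transposition, so $G=\Dic_3$.
\end{proof}

\subsection{Actions that move the abelian fibration}

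Here we use the work of Oguiso and Sakurai on $c_2$-contractions, that is, contractions defined by semiample divisors orthogonal to $c_2$. They show that a Calabi-Yau threefold with a birational $c_2$-contraction that is not an isomorphism has fundamental group $1$, $\IZ_3$ or $\IZ_3^2$ \cite[theorem 3.3]{OS}; see also \cite{GK}. The covering construction below is also modeled on theirs.

\begin{lemma}\label{l:moving}
If $G$ does not preserve $\varphi$, it is one of the groups \eqref{e:eight}.
\end{lemma}

\begin{proof}
Let $F$ be a fiber of $\varphi$. The divisor $\sum_gg^*F$ is semiample and orthogonal to $c_2$. It defines an equivariant contraction $\hX\to Z$ with $\dim Z\ge2$.

If $\dim Z=3$, we get a birational $c_2$-contraction of $\hX/G$. It is not an isomorphism: otherwise $\hX$ would be covered by a torus by Yau's theorem, whereas it contains rational curves. The result just quoted applies.

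Let $\dim Z=2$. The general fibers of $\hX\to Z$ have genus one, so they are the translates of an elliptic subgroup $C\subset E\times E'$. Their $j$-invariant is a function of $\varphi\circ g$ for every $g$, so it is constant. Moreover $C$ is a direct factor, isomorphic to $E$ or $E'$. Indeed, if $C\ne E,E'$, then $E$ and $E'$ are isogenous with constant $j$, so they are isomorphic and their endomorphism ring is a principal ideal domain.

Let $R\to\IP^1$ be the monodromy cover of $C$, with group $\mu_d$, $d\in\{2,3,4,6\}$. Let $S$ be a minimal model of $Z\times_{\IP^1}R$. Then $\hX$ is birational to $(S\times C_0)/\mu_d$ for an elliptic curve $C_0$. Since $S\dashrightarrow Z$ is the monodromy cover of $\hX\to Z$, the action of $G$ lifts to a birational action of an extension $\tilde G$ of $G$ by $\mu_d$.

The volume form gives a non-zero 2-form on $S$. The fibration $S\dashrightarrow R$ and its images under $\tilde G$ give at least two elliptic fibrations. So $S$ is a K3 or abelian surface, and $\tilde G$ acts biregularly on $S\times C_0$. Let $\ell:\tilde G\to\IC^*$ be the linear part along $C_0$. Then $\tilde G$ multiplies the 2-form by $\ell^{-1}$. The normal subgroup $\mu_d$ is central, because $\ell$ is injective on it. By (F2), elements outside $\mu_d$ have no fixed points.

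\emph{Case 1: $S$ is a K3 surface.} The action is diagonal, since maps $S\to C_0$ are constant. An element with $\ell\ne-1$ has a fixed point on $S$ by (F1), and an element with $\ell\ne1$ has one on $C_0$. So all elements with $\ell\ne\pm1$ lie in $\mu_d$. If there were any, they would generate $\tilde G$, and $G$ would be trivial. Hence $d=2$ and $G\cong\ker\ell$. This group acts faithfully on $C_0$, by translations that commute with $\mu_2$. So $G\subset\IZ_2^2$.

\emph{Case 2: $S$ is abelian.} Then $R$ is elliptic. A generator of $\mu_d$ acts on the tangent spaces of $C_0$ and $R$ by primitive $d$-th roots of unity $\zeta,\zeta'$. The surface $(R\times C_0)/\mu_d$ is rational, so $\zeta\zeta'\ne1$. Thus $\zeta'=\zeta$ and $d\ge3$, and the generator has eigenvalues $(\zeta,\zeta,\zeta^{-2})$ on $S\times C_0$. The lifts of $g\ne1$ have eigenvalues
$$(a\zeta^j,\ b\zeta^j,\ c\zeta^{-2j}),\qquad j\in\IZ_d,$$
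for some $a,b,c$, and each of these triples must contain 1. This is impossible for $d=6$. It forces $b=-a$ for $d=4$, and $\{a,b,c\}=\mu_3$ for $d=3$. In both cases the lifts have trace zero on the $\zeta$-eigenspace $U$ of the generator. So the character of $G$ on ${\rm End}(U)$ vanishes away from the identity, and $|G|$ divides $4$ or $9$ respectively. For $d=3$ the cube of a lift has trace 3, so $G$ has exponent 3.
\end{proof}

\section{Non-simply connected Calabi-Yau threefolds}\label{s:main}

\subsection{The main theorems}

\begin{theorem}\label{t:smooth}
The quotients $X=\tX/G$ of smooth fiber products of rational elliptic surfaces by free actions of non-trivial finite groups form exactly 46 deformation classes. They are listed in table \ref{t:list}, where $h=h^{1,1}(X)=h^{2,1}(X)$.

Each admissible triple gives one class, except that each of the two triples with $G=\IZ_3^2$ gives two. These are distinguished by whether the linear form $c_2(X)$ on $H^2(X,\IZ)$ is divisible by 3.
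\end{theorem}

\begin{proof}
By lemma \ref{l:rigid} and proposition \ref{p:standard}, every quotient has an admissible triple, which depends only on the isomorphism class of $X$. Fix a triple. By lemma \ref{l:count} we may also fix $\chi$.

\emph{Construction.} If $G=A$, the action is given by an $(A,\chi)$-surface $(B,D)$, an $(A,\chi^{-1})$-surface $(B',D')$, and an identification of the bases. For $m=1$ the identification is arbitrary. For $m>1$ it must match the fixed points, with $D$ over $\infty$ and $D'$ over $0$.

If $G\ne A$, fix $s\notin A$ and use it to identify $B'$ with $B$. Then
\begin{gather*}
\tX=\{(x,x')\in B\times B:\ \beta(x')=\iota\beta(x)\},\\
g(x,x')=(gx,\ s^{-1}gs\,x')\quad(g\in A),\qquad s(x,x')=(s^2x',\ x).
\end{gather*}
Here $\iota$ is the action of $s$ on the base. It is non-trivial by smoothness, so it is an involution, and it has the form $t\mapsto c/t$ if $m>1$. Conversely, these formulas define an action of $G$ for any $(A,\chi)$-surface and any such $\iota$, because $s^2\in T$ and $s$ inverts $\chi$.

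In every case the gluing datum varies in an irreducible variety. If the distinguished fibers are smooth, $\tX$ is smooth for a non-empty Zariski open set of gluing data. The action is then free. Indeed, the fixed points of elements of $T\setminus\{1\}$ on the surfaces lie in singular fibers, which are not paired. Elements of $A\setminus T$ have no fixed points on $f_\infty$ or $f_0'$. Elements of $G\setminus A$ have their square in $T\setminus\{1\}$. So every triple occurs.

\emph{Connectedness.} Smoothness and freeness are open conditions. By proposition \ref{p:exist}, any quotient therefore deforms to one whose distinguished fibers are smooth. Proposition \ref{p:conn} and the construction above show that these lie in one deformation class, provided $A\ne\IZ_3^2$.

If $A=\IZ_3^2$, we must also specify the pairings $w,w'$ of $B,B'$. There is an automorphism of $A$ that preserves $\chi$ and inverts both. So there are at most two classes, given by $w'=w$ and $w'=w^{-1}$. By \eqref{e:pic} and $H^1(A,\IZ)=0$, an invariant line bundle on $\tX$ is a product of invariant bundles from $B$ and $B'$. Their fiber degrees are $3n$ and $3n'$, where $n,n'$ can be any integers. By \eqref{e:weil}, the product descends to $X$ if and only if $w^nw'^{n'}=1$. Its intersection with $c_2(X)$ is then
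$$12(3n+3n')/9=4(n+n').$$
This is always divisible by 3 if $w'=w$. If $w'=w^{-1}$, it takes the value 8. So the two classes are distinct.

\emph{Different triples give different classes.} Any Calabi-Yau threefold belongs to an algebraic family over a smooth irreducible variety $V$ that is complete at every point, because its deformations are unobstructed and $h^{2,0}=0$. Let $V_\theta\subset V$ be the locus of quotients with triple $\theta$. By lemma \ref{l:stable} it is open in the classical topology. It is also a countable union of constructible sets, since these quotients fit into countably many algebraic families. So if $V_\theta$ is non-empty, it contains a dense Zariski open set, and this can happen for at most one $\theta$. The property of being a limit of quotients with triple $\theta$ therefore holds for all members of the family or for none. It is thus constant on deformation classes, and holds for at most one $\theta$.

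\emph{Hodge numbers.} The Euler number of $X$ is zero, so $h^{1,1}=h^{2,1}$. By \eqref{e:pic} and proposition \ref{p:exist}, $h=2\rho_A-1$ if $G=A$. Otherwise $s$ exchanges the two summands and negates $f-f'$, so $h=\rho_A$.
\end{proof}

\begin{theorem}\label{t:singular}
A non-trivial finite group acts freely on some resolved fiber product of rational elliptic surfaces if and only if it is one of the 17 groups of table \ref{t:list}, or $\IZ_6\times\IZ_2$, or $\fA_4$. The last two act freely on only one such threefold, and their quotients have $h^{1,1}=2$ and $h^{2,1}=0$.
\end{theorem}

\begin{proof}
Necessity and uniqueness follow from proposition \ref{p:standard} and lemmas \ref{l:descend}--\ref{l:moving}. The 17 groups occur by theorem \ref{t:smooth}. We construct the other two actions.

Let $B$ be the surface \eqref{e:special}. Let $\hX$ be the normalization of the closure of $\{x_1+x_2+x_3=0\}$ in $B\times_{\IP^1}B\times_{\IP^1}B$. Addition is regular on $B\times_{\IP^1}B$ away from the 24 double points. At each of them, the description in the proof of lemma \ref{l:three} shows that $\hX$ cuts the square along a line $\nu+\nu'\in\IZ$. So $\hX$ is a projective small resolution.

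The automorphism $\alpha(u,v)=(\omega u,\omega^2v)$ permutes the three non-zero 2-torsion sections cyclically. It preserves the section
$$\xi:\quad (x,y)=(2uv,\ u^3+v^3),$$
which is disjoint from $\sigma$. Hence
$$g(x_1,x_2,x_3)=(\alpha x_2+\xi,\ \alpha x_3-\xi,\ \alpha x_1)$$
is an automorphism of $\hX$ of order 3. A fixed point of $g$ would lie over $uv=0$. There the fiber is smooth and $1+\alpha+\alpha^2=0$. The point would satisfy $x_3=\alpha x_1$ and $x_2=\alpha^2x_1-\xi$, so $x_1+x_2+x_3=-\xi\ne0$. Thus $g$ has no fixed point.

Consider the two groups of translations
$$T_\pm=\{(\eta,\ \alpha^{\pm1}\eta,\ \alpha^{\mp1}\eta):\ \eta\in MW(B),\ 2\eta=0\}\cong\IZ_2^2 .$$
The coordinates of a non-zero element are the three non-zero 2-torsion sections. In a fiber $I_2$, at most one of them meets the neutral component, and translation by any other exchanges the two components and the two nodes. So $T_\pm$ acts freely. Conjugation by $g$ is trivial on $T_-$, and sends $\eta$ to $\alpha^2\eta$ on $T_+$. Therefore
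$$\langle T_-,g\rangle\cong\IZ_6\times\IZ_2,\qquad \langle T_+,g\rangle\cong\fA_4 .$$
In both groups a subgroup of prime order lies in $T_\pm$ or is conjugate to $\langle g\rangle$. So both act freely.

Finally, take any free action of one of these groups. It has the form described in lemma \ref{l:triality}. The space $\Pic(\hX)\otimes\IQ$ has an invariant filtration with three pieces: the vertical classes, $MW(B)\otimes W$, and $NS(E\times E)\otimes\IQ={\rm Sym}^2W$. The translation subgroup permutes the four components of each singular fiber transitively, by (F1). So the invariant vertical classes are the multiples of a fiber. The Mordell-Weil lattice is $A_1^*\oplus A_1^*$ \cite[table 6]{BD}, which has no automorphism of order 3. So $\alpha$ acts trivially on it, and the second piece has no invariants. The third has a line of invariants. Hence the quotient has $h^{1,1}=2$. The Euler number of $\hX$ is $6\cdot(4+4)=48$, so that of the quotient is 4, and $h^{2,1}=0$.
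\end{proof}

\subsection{Examples}

\subsubsection{Actions preserving both factors}

The upper part of table \ref{t:list} has 23 classes, while table 11 of \cite{BD} has 22 rows. The row labelled $11\times12$ there is empty. In their case 11 the subgroup of $\IZ_4\times\IZ_2$ acting trivially on $\IP^1$ is $\IZ_4$, and in their case 12 it is $\IZ_2^2$, but on a fiber product these subgroups must agree. On the other hand, each of their two rows for $\IZ_3^2$ contains two classes. For $m=1$ both come from two copies of the Hesse pencil, with the torsion groups identified so as to preserve or to invert the Weil pairing.

\subsubsection{Rigid threefolds}

Theorem \ref{t:singular} gives rigid Calabi-Yau threefolds of Picard number two with fundamental groups $\fA_4$ and $\IZ_6\times\IZ_2$. The same Hodge numbers were obtained by Freitag and Salvati Manni \cite{FS} from a free action of a group of order 16.

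\section{Outlook}

Three questions remain open here.
\begin{itemize}
\item For singular fiber products we found the groups, but did not count the deformation classes.
\item Lemma \ref{l:three} uses the morphism $\hX\to\tX$. Which groups act freely on the other minimal models of a fiber product?
\item Several of the 46 classes share their fundamental group and Hodge numbers. We have not decided which of them are diffeomorphic.
\end{itemize}

\end{document}
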